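\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\emb}{\sqsubseteq}
\newcommand{\nemb}{\not\sqsubseteq}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Tower}{\mathsf{Tower}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\calP}{\mathcal P}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The decidability frontier in the logic of\\ subsequences and tree embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
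\maketitle

\begin{abstract}
We study first-order logic over words ordered by the subsequence ordering, and
over trees ordered by homeomorphic embedding, with all regular languages as
predicates. A formula is \emph{polarised} if no quantified variable is bounded
from below by one term and from above by another. We show that the polarised
theory is decidable, for any number of variables and quantifier alternations,
and that allowing any other way of comparing a quantified variable with outer
variables makes it undecidable. We also show that the $\FO^2$ theory is
decidable for every embedding order on trees that a finite automaton can check.
For homeomorphic embedding, both theories are $\Tower$-complete.
\end{abstract}

\section{Introduction}

A tree $s$ \emph{embeds} in a tree $t$, written $s\emb t$, when $s$ can be
obtained from $t$ by repeatedly replacing a subtree $f(t_1,\dots,t_n)$ with one
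of its arguments. For instance, $f(a,b)\emb g(f(g(a),f(a,b)))$. When all inner
nodes are unary, trees are words and $\emb$ is the subsequence, or subword,
ordering. These are the orderings of Kruskal's and Higman's theorems. They are
basic tools in term rewriting and in the verification of systems that can lose
data.

Their first-order logic is hard to use, because very small fragments are
undecidable. On words, Kuske~\cite{Kuske} proved undecidability over two
letters. Karandikar and Schnoebelen~\cite{KS15} proved it for the $\Sigma_2$
and $\FO^3$ fragments, and Halfon, Schnoebelen and Zetzsche~\cite{HSZ} for
existential formulae with constants. Thus neither a bound on alternation nor a
bound of three variables helps.

The main positive result is that the $\FO^2$ theory of words is decidable, even
with regular predicates~\cite{KS15}. That article presents subsequences as one
instance of the embedding of labelled structures, and closes by asking which
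richer logics remain decidable. Kuske and Zetzsche~\cite{KZ} added counting
quantifiers and the cover relation, still with two variables. With more
variables, decidability is known when variables are confined to bounded
languages~\cite{HSZ,KZ}, and for various existential
fragments~\cite{Kuske,KZ,BFL,AMS}. For trees, Boudet and Comon~\cite{BC} decided
the positive existential theory, and Carter~\cite{Carter} decided the joint
embedding property of regular languages. We know of no earlier decision
procedure for the $\FO^2$ theory of tree embedding.

\medskip\noindent\emph{Our contribution.}
We classify formulae by how each quantified variable is compared with the
variables quantified before it, and we find the exact frontier of decidability
for this classification.
\begin{itemize}
\item The \emph{polarised} fragment has quantifier elimination and is
  decidable, on words and on trees (Theorem~\ref{thm-pol}). It places no limit
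  on variables, alternation or negation. It contains $\FO^2$, subsumes the
  unary negation fragment, and allows tree constructors and concatenation.
\item Each non-polarised kind of quantifier, on its own, gives back the full
  first-order logic of subwords (Theorem~\ref{thm-undec}). So, among the
  extensions of $\FO^2$ in this classification, there is a largest decidable
  one (Corollary~\ref{cor-frontier}).
\item The $\FO^2$ theory is decidable for \emph{every} partial order on trees
  whose embeddings are checked by a finite automaton (Theorem~\ref{thm-fo2}).
  The order need not be a well-quasi-order or be compatible with contexts.
\item On trees, the $\FO^2$ and polarised theories are $\Tower$-complete, and
  hardness needs only constants (Theorem~\ref{thm-tower}). On words, $\FO^2$
  with constants is elementary~\cite{KS19,KuSch}.
\end{itemize}
The main obstacle is incomparability. The proof in~\cite{KS15} shows that it is
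a rational relation on words by following the leftmost embedding, and trees have
no such canonical embedding. We show instead that a tree comparable with all
members of an infinite regular language is essentially a word, and that
transitivity reduces the remaining problem to trees of almost equal size.

\medskip\noindent\emph{Outline of the paper.}
Section~\ref{sec-basic} defines the orders and the logic.
Section~\ref{sec-undec} proves undecidability outside the polarised fragment.
Section~\ref{sec-fo2} treats incomparability and $\FO^2$.
Section~\ref{sec-pol} decides the polarised fragment and determines its
complexity.

\section{Basic notions}\label{sec-basic}

Let $F$ be a finite ranked alphabet with at least one constant, and let $T$ be
the set of finite trees over $F$. The \emph{size} $|t|$ is the number of nodes
of $t$. A \emph{context} $C$ is a tree with one hole $\square$, which is not
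counted in $|C|$. Words over $A$ are the trees built from the letters of $A$,
seen as unary symbols, and one constant. Regular languages are given by finite
bottom-up automata. They are effectively closed under Boolean operations,
inverse tree homomorphisms and linear tree homomorphisms~\cite{TATA}.

An \emph{alignment} is a tree in which some nodes carry a superscript that
points to one of their children. For an alignment $u$, let $\hi(u)$ be $u$
without its superscripts, and define $\lo(u)$ by
\[
\lo(f(u_1,\dots,u_n))=f(\lo(u_1),\dots,\lo(u_n)),\qquad
\lo(f^i(u_1,\dots,u_n))=\lo(u_i).
\]
Both maps are linear homomorphisms, and $s\emb t$ iff $(s,t)=(\lo(u),\hi(u))$
for some $u$. We say that $u$ \emph{deletes} $|\hi(u)|-|\lo(u)|$ nodes. An
automaton can count deleted nodes up to any fixed bound. Note that
$t\emb C[t]$, and that $s\emb t$ implies $C[s]\emb C[t]$. Also, if $s\emb t$
then the prefix notation of $s$ is a subword of that of $t$.

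\begin{definition}
A \emph{regular embedding} is a partial order $\preceq$ on $T$ of the form
$\{(\lo(u),\hi(u)):u\in E\}$, where $E$ is a regular set of alignments.
\end{definition}

Examples are $\emb$ itself, the subterm order, and the prefix and factor orders
on words. We write $\up X$ and $\down X$ for the upward and downward closures of
$X$ in the order under discussion.

\begin{lemma}\label{lem-image}
Let $\preceq$ be a regular embedding and $L$ a regular language. The sets
$\{x:\exists y\in L\;y\prec x\}$ and $\{x:\exists y\in L\;x\prec y\}$ are
effectively regular. Hence so are $\up L$ and $\down L$.
\end{lemma}
\begin{proof}
The two sets are $\hi(\lo^{-1}(L)\cap E')$ and $\lo(\hi^{-1}(L)\cap E')$, where
$E'$ consists of the members of $E$ that delete at least one node.
\end{proof}

\begin{lemma}\label{lem-pump}
Given a regular $L$, one can compute $K$ such that every $t\in L$ with $|t|>K$
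has the form $C[D[s]]$, where $1\le|D|\le K$ and $C[D^m[s]]\in L$ for all
$m\ge0$. In particular, for every $t\in L$ there is $t'\in L$ with $t'\emb t$
and $|t'|\le K$. If $L$ is infinite, it contains a tree $t$ with $K<|t|\le 2K$.
\end{lemma}
\begin{proof}
If the automaton has $q$ states, let $K$ be the largest size of a tree of height
at most $q$, counted in edges. A larger tree has a subtree of height exactly
$q$, and a state repeats along the longest branch of this subtree. The last two
claims follow by repeatedly taking $m=0$.
\end{proof}

We now define the logic. \emph{Terms} are built from variables and the symbols
of $F$. Over words they may also use concatenation. The atoms are the
\emph{memberships} $t\in L$, for regular $L$, and the \emph{comparisons}
$s\emb t$. A comparison with a ground side counts as a membership, and $x\emb x$
counts as true. Formulae use $\neg,\land,\lor,\exists$, while
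$\forall,=,\sqsubset$ are abbreviations. The fragment $\FO^2$ uses two variable
names and has only variables and ground trees as terms. The \emph{truth problem}
asks whether a given sentence holds in $(T,\emb)$.

Rename the bound variables of a formula apart. An occurrence of a comparison
\emph{belongs to} the innermost quantifier that binds one of its variables. It
is \emph{free} if there is no such quantifier. The \emph{profile} of a
quantifier $\exists z$ is the set of comparisons that belong to it, each one
being negated if it lies under an odd number of negations in the scope of
$\exists z$. For a term $t$ not containing $z$, we call
\[
\begin{array}{ll}
t\emb z\ \text{ and }\ z\nemb t & \text{the \emph{lower bounds} on $z$ from $t$,}\\
z\emb t\ \text{ and }\ t\nemb z & \text{the \emph{upper bounds} on $z$ from $t$.}
\end{array}
\]
Lower bounds stay true when $z$ increases, and upper bounds stay true when $z$
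decreases.

\begin{definition}
The profile of $\exists z$ is \emph{polarised} if it consists of bounds on $z$
and does not contain a lower bound and an upper bound from two different terms.
A formula is polarised if all its profiles are.
\end{definition}

Equivalently, the bounds all come from one term, or are all lower bounds, or are
all upper bounds. Memberships are never restricted. Every $\FO^2$ formula is
polarised, since each quantified variable has at most one outer variable to be
compared with. The following formulae are polarised too:
\begin{gather*}
\forall x\in L\;\forall y\in L\;\exists z\in L\;(x\emb z\land y\emb z),\\
\exists y_1\in L\cdots\exists y_k\in L\;
  \Bigl(\bigwedge_j y_j\emb x\land\bigwedge_{i<j}y_i\nemb y_j\Bigr),\\
\forall x\in L\;\forall y\in L'\;\exists z\in L''\;
  (z\emb xyx\land z\emb yy\land x\nemb z).
\end{gather*}
The first is the joint embedding property. The second says that at least $k$
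members of $L$ embed in $x$. The third is a string constraint with alternation.

\begin{remark}
The \emph{unary negation fragment}~\cite{tCS} allows any number of variables,
but negates only formulae with at most one free variable. Its sentences without
function symbols can be polarised. By induction, it suffices to treat an
existentially quantified conjunction of unary formulae and positive comparisons,
with at most one free variable $x$. Identify the variables that lie on a common
cycle of comparisons. Quantify first the variables that are forced below $x$,
from top to bottom, and then the others, from bottom to top. The former receive
only upper bounds and the latter only lower bounds.
\end{remark}

\section{Undecidability outside the polarised fragment}\label{sec-undec}

In this section, comparisons are between variables. A \emph{profile class}
$\calP$ is a set of profiles that is closed under subsets and injective
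renaming, and that contains every profile whose bounds all come from a single
variable. The logic $\FO[\calP]$ consists of the formulae whose profiles are in
$\calP$. It always contains $\FO^2$.

Call $F$ \emph{rich} if it has two unary symbols or a symbol of arity at
least~$2$. Otherwise $(T,\emb)$ is a finite union of chains, and its whole
theory reduces to Presburger arithmetic.

\begin{theorem}[Undecidability]\label{thm-undec}
If $F$ is rich and $\calP$ contains a profile that is not polarised, then the
truth problem for $\FO[\calP]$ is undecidable.
\end{theorem}

We translate into $\FO[\calP]$ the full first-order theory of
$(\{a,b\}^*,\emb)$, which is undecidable~\cite{Kuske}.

\subsection{Words and sealed relations}

First, $T$ contains a regular copy of $(\{a,b\}^*,\emb)$. This is clear if $F$
has two unary symbols. Otherwise take $f$ of arity at least $2$ and a constant
$e$. Read $a$ as the context $f(\square,e,\dots,e)$ and $b$ as
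$f(e,\square,e,\dots,e)$, and end every word with $f(e,\dots,e)$. The $f$-nodes
of such a tree form a path. An embedding preserves the direction taken at each
node of the path except the last, so it is exactly a subword embedding. Regular
sets of words correspond to regular sets of trees. From now on all variables are
restricted to this copy.

Call a relation \emph{sealed} if it is defined by a formula of $\FO[\calP]$ that
has no free comparison. Such a formula adds nothing to the profile of a
surrounding quantifier. Hence sealed relations are closed under all first-order
operations, and they include the regular predicates. It is therefore enough to
show that $\emb$ is sealed.

Since $\calP$ is closed under subsets, it contains one of the four profiles
\[
\{x\emb z,\ z\emb y\},\quad \{x\emb z,\ y\nemb z\},\quad
\{z\nemb x,\ z\emb y\},\quad \{z\nemb x,\ y\nemb z\}.
\]
In the first three cases we use, respectively,
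\begin{align*}
x\emb y&\iff\exists z\,(x\emb z\land z\emb y),\\
y\emb x&\iff\neg\exists z\,(x\emb z\land y\nemb z),\\
y\emb x&\iff\neg\exists z\,(z\nemb x\land z\emb y).
\end{align*}

\subsection{The fourth profile}

Assume now that $\{z\nemb x,\ y\nemb z\}\in\calP$. We seal equality on larger
and larger languages, using the following observation.
\begin{quote}
$(*)$\quad If $P$ is regular and equality on $P$ is defined by a sealed relation
$\approx$, then the relation ``$p\in P$ and $p\emb x$'' is sealed.
\end{quote}
Indeed, it is defined by $p\in P\land\exists p'\in P\,(p'\approx p\land p'\emb x)$,
and the profile of $\exists p'$ is just $\{p'\emb x\}$.

\emph{Equality on $a^*$ and on $b^*$.} Let $R(x,y)$ be the sealed relation
$\exists z\in a^*(z\nemb x\land y\nemb z)$. Then $R(a^i,a^j)$ holds iff
$j\ge i+2$. So $x,x'\in a^*$ are equal iff
$\forall y\in a^*(R(x,y)\leftrightarrow R(x',y))$. The same works for $b^*$.

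\emph{Equality on $a^*b^*$.} Two such words are equal iff they have the same
subwords in $a^*$ and in $b^*$. This is sealed by $(*)$.

\emph{Equality on $\{a,b\}^*$.} Two words $x,y$ are equal iff they have the same
subwords in $a^*b^*$, and this is again sealed by $(*)$. To check the
equivalence, let $x\ne y$. If their numbers of $a$'s or of $b$'s differ, we are
done. Otherwise we may assume $x=wax'$ and $y=wby'$. Let $i=|w|_a+1$ and
$j=|x'|_b$. Then $a^ib^j\emb x$, whereas at most $j-1$ letters $b$ follow the
$i$-th $a$ of $y$.

A last use of $(*)$, with $P=\{a,b\}^*$, seals $\emb$. This proves
Theorem~\ref{thm-undec}.

\section{Decidability for the $\FO^2$ fragment}\label{sec-fo2}

Throughout this section, $\preceq$ is an arbitrary regular embedding, given by
an automaton for $E$.

\begin{theorem}[Two variables]\label{thm-fo2}
The truth problem for $\FO^2$ over $(T,\preceq)$, with regular predicates, is
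decidable. Every formula with one free variable defines an effectively regular
set.
\end{theorem}

For a language $L$, let
\[
N(L)=\{x\in T: x\preceq y\text{ or }y\preceq x\text{ for every }y\in L\}.
\]
Most of the work lies in the next statement.

\begin{proposition}\label{prop-inc}
If $L$ is regular, then $N(L)$ is effectively regular.
\end{proposition}

If two trees are comparable, the one of smaller size is the lower one, and equal
sizes force equality. We use this without further mention. Membership in $N(L)$
is decidable, since $x\in N(L)$ means $L\subseteq\up x\cup\down x$. So we are
done whenever we can bound the sizes of the members of $N(L)$.

If $L$ is finite, then $N(L)=\bigcap_{y\in L}(\up y\cup\down y)$ is regular. We
assume that $L$ is infinite. Lemma~\ref{lem-pump} gives trees
\[
y_m=C[D^m[s]]\in L\quad(m\ge0),\qquad |y_1|\le2K,\quad 1\le|D|\le K.
\]
In particular,
\begin{equation}\label{eq-dense}
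\text{for every $n\ge 2K$ there is $m$ with } n-K<|y_m|\le n .
\end{equation}

\subsection{Slim trees}

Put $k=2K$. A tree is \emph{slim} if none of its nodes has two children whose
subtrees both have size greater than $k$. The slim trees form a regular set, and
a tree that embeds in a slim tree is slim.

Each $y_m$ is slim, because $s$ and the subtrees hanging off the path to $s$
have size at most $2K$. Every $x\in N(L)$ is below $y_m$ for large $m$. Hence
\emph{all members of $N(L)$ are slim}. If $L$ contains a tree $y$ that is not
slim, then no member of $N(L)$ is above $y$, so $N(L)\subseteq\down y$ and we
are done. We may therefore assume that \emph{all members of $L$ are slim}.

Slim trees can be written as words. A \emph{slice} is a context
$f(t_1,\dots,\square,\dots,t_n)$ whose side trees $t_j$ have size at most $k$.
An \emph{end} is a tree whose proper subtrees have size at most $k$. There are
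finitely many slices and ends. A slim tree has a unique expression
\[
t=B_1[B_2[\cdots B_p[r]\cdots]]
\]
where the $B_i$ are slices, $r$ is an end, and $|r|>k$ if $p>0$. Treating slices
and ends as letters, put
\[
\code(t)=B_1\#^{|B_1|-1}\cdots B_p\#^{|B_p|-1}\;r\,\#^{|r|-1}.
\]
This word has length $|t|$. A set of slim trees is regular iff its set of codes
is, and the translation is effective in both directions.

A relation on words is \emph{synchronous} if it is recognised by an automaton
that reads both words in parallel, the shorter one being padded. Synchronous
relations are effectively closed under Boolean operations and projection. A
rational relation in which the lengths of related words differ by a bounded
amount is effectively synchronous~\cite{FS}.

\begin{lemma}\label{lem-rat}
The relation $\{(\code(x),\code(y)):x\preceq y,\ y\text{ slim}\}$ is effectively
rational. For every $d$, its restriction to the pairs with $|y|-|x|\le d$ is
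effectively synchronous.
\end{lemma}
\begin{proof}
An alignment $u$ is slim iff $\hi(u)$ is. The codes of the slim members of $E$
form a regular language. From $\code(u)$ we get $\code(\hi(u))$ by erasing
superscripts. We get $\code(\lo(u))$ with a transducer that works from left to
right.
\begin{itemize}
\item A slice with no superscript at its root is output, after applying $\lo$ to
  its side trees.
\item A slice whose root superscript points to the hole is dropped.
\item At the first slice whose root superscript points to a side tree $t_j$, we
  output $\lo(t_j)$ and ignore the remaining input. If there is no such slice,
  we finish with $\lo(r)$, where $r$ is the end of $u$.
\end{itemize}
This writes $\lo(u)$ as a sequence of slices followed by an end. To obtain the
code, merge the last slices into the end until it has size greater than $k$ or
no slice is left, and add the padding symbols. At most $k$ slices are merged, so
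a bounded delay in the output suffices.

For the second claim, restrict $E$ to the alignments that delete at most $d$
nodes. The resulting rational relation has bounded length difference.
\end{proof}

Let $N_d$ be the set of slim trees $x$ that are comparable with every $y\in L$
such that $\bigl||x|-|y|\bigr|\le d$. By Lemma~\ref{lem-rat} and the closure
properties of synchronous relations, \emph{$N_d$ is effectively regular}. It
remains to find a $d$ for which $N_d$ and $N(L)$ agree on large trees.

\subsection{Sizes of comparable trees}

\begin{lemma}\label{lem-sizes}
The set $S=\{|x|:x\in N(L)\}$ is effectively ultimately periodic.
\end{lemma}
\begin{proof}
We use the classical dichotomy for a regular word language $W$
(see~\cite{GS66}). Either $W$ is \emph{bounded}, that is,
$W\subseteq w_1^*\cdots w_p^*$ for some words $w_i$, or $W$ contains a set
$u\{v,v'\}^*w$ with $|v|=|v'|$ and $v\neq v'$. In both cases the words can be
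computed.

Suppose that $\code(L)$ contains such a set $u\{v,v'\}^*w$. For $n\ge|uw|$, the
language $L$ then has at least $2^{\lfloor(n-|uw|)/|v|\rfloor}$ members whose
size lies in $(n-|v|,n]$. If $x\in N(L)$ has size $n$, they all embed in $x$.
But deleting fewer than $|v|$ nodes from $x$ gives at most $(n+1)^{|v|}$ trees.
This bounds $n$ effectively, so $S$ is finite and computable.

Suppose now that $\code(L)$ is bounded. Let $B$ be the set of slim trees $x$
such that either $|x|\le2K$, or $x=\hi(u)$ for an alignment $u$ that deletes
fewer than $K$ nodes and satisfies $\lo(u)\in\{y_m:m\ge0\}$. This set is
effectively regular, and $N(L)\subseteq B$ by~\eqref{eq-dense}. It has only
polynomially many members of size $n$: for $n>2K$, each is obtained by inserting
fewer than $K$ symbols in the prefix notation of one of at most $K$ trees $y_m$.
By the dichotomy, $\code(B)$ is bounded.

Choose $w_1,\dots,w_p$ with $\code(L)\cup\code(B)\subseteq w_1^*\cdots w_p^*$,
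and represent the word $w_1^{n_1}\cdots w_p^{n_p}$ by $(n_1,\dots,n_p)$. In this
representation, regular languages and rational relations are effectively
definable in Presburger arithmetic. (Pull them back along $a_i\mapsto w_i$,
restrict to $a_1^*\cdots a_p^*$, and apply Parikh's theorem to the runs. This
argument is used for the subword order in~\cite{KZ}.) By Lemma~\ref{lem-rat},
the property ``$x\in B$ and $x$ is comparable with every $y\in L$'' is therefore
Presburger-definable. The size of $x$ is linear in the $n_i$, so $S$ is
Presburger-definable too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-inc}]
If $S$ is finite we are done. Otherwise, by Lemma~\ref{lem-sizes}
and~\eqref{eq-dense}, we can compute $n_0$ and $g$ such that, for every
$n\ge n_0$, both $L$ and $N(L)$ have a member whose size lies in $(n,n+g]$. Put
$d=2g$. Clearly $N(L)\subseteq N_d$. We claim that every $x\in N_d$ with
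$|x|>n_0+d$ is in $N(L)$.

Let $y\in L$ with $|y|>|x|+d$. Choose $y'\in L$ and then $x'\in N(L)$ with
\[
|x|<|y'|\le|x|+g,\qquad |y'|<|x'|\le|y'|+g .
\]
Then $|x'|<|y|$. We have $x\preceq y'$ because $x\in N_d$, and
$y'\preceq x'\preceq y$ because $x'\in N(L)$. Hence $x\preceq y$.

Let $y\in L$ with $|y|<|x|-d$. Choose $y'\in L$ and then $x'\in N(L)$ with
\[
|x|-g\le|y'|<|x|,\qquad |y'|-g\le|x'|<|y'| .
\]
Then $|y|<|x'|$, and in the same way $y\preceq x'\preceq y'\preceq x$.

The remaining $y\in L$ are comparable with $x$ by the definition of $N_d$. This
proves the claim. So $N(L)$ agrees with the regular set $N_d$ above size
$n_0+d$, and the smaller trees can be tested one by one.
\end{proof}

\subsection{Eliminating a quantifier with one outer variable}

\begin{lemma}\label{lem-simple}
Let $L$ be regular and let $\beta(x,z)$ be a Boolean combination of
$x\preceq z$ and $z\preceq x$. Then $\{x:\exists z\in L\;\beta(x,z)\}$ is
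effectively regular.
\end{lemma}
\begin{proof}
The formula $\beta$ is equivalent to a disjunction of some of the four cases
$z=x$, $z\prec x$, $x\prec z$, and ``$x,z$ are incomparable''. The first case
gives $L$. The next two are covered by Lemma~\ref{lem-image}. The last gives
$T\setminus N(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fo2}]
We proceed as in~\cite{KS15}. Take an innermost quantifier
$\exists z\,\psi(x,z)$, put $\psi$ in disjunctive normal form, and distribute
the quantifier. In each disjunct, move the memberships of $x$ outside and merge
those of $z$. Lemma~\ref{lem-simple} then replaces the quantifier by a
membership of $x$. Repeat until no quantifier is left.
\end{proof}

\begin{remark}\label{rem-elem}
Lemma~\ref{lem-simple} runs in elementary time. Its proof chains a fixed number
of elementary procedures: standard constructions on automata and transducers,
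quantifier elimination in Presburger arithmetic, and exhaustive searches below
the computed bounds.
\end{remark}

\section{Decidability for the polarised fragment}\label{sec-pol}

We return to the order $\emb$.

\begin{theorem}[Decidability]\label{thm-pol}
Every polarised formula is effectively equivalent to a Boolean combination of
memberships $x\in L$ and of its own free comparisons. In particular, the truth
problem for polarised sentences is decidable.
\end{theorem}

Together with Theorem~\ref{thm-undec}, this locates the frontier.

\begin{corollary}\label{cor-frontier}
Let $F$ be rich and let $\calP$ be a profile class. The truth problem for
$\FO[\calP]$ is decidable if, and only if, all profiles in $\calP$ are
polarised.
\end{corollary}

\subsection{Directed languages}

A nonempty set $Z$ is \emph{directed} if any two of its members embed in a
common member of $Z$. The next lemma is a variant of the effective ideal
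decomposition of Goubault-Larrecq and Schmitz~\cite{GLS}. We give a direct
proof.

\begin{lemma}\label{lem-directed}
Every regular language is effectively a finite union of directed regular
languages.
\end{lemma}
\begin{proof}
Take an automaton in which the language $L_q$ of every state $q$ is nonempty.
Say that a context \emph{takes $p$ to $q$} if it has a run with $p$ at the hole
and $q$ at the root. Write $p\le q$ if some context, possibly $\square$, does
so. This is a preorder. We decompose $L_q$, assuming that this has been done for
all states strictly below $q$.

Consider a rule $f(q_1,\dots,q_n)\to p$, possibly with $n=0$, in which $p$ is
equivalent to $q$ and every $q_i$ is strictly below $q$. Choose a directed part
$Z_i$ of each $L_{q_i}$, and put
\[
Z=\{C[f(t_1,\dots,t_n)] : C\text{ takes $p$ to $q$, and each }t_i\in Z_i\}.
\]
This is a nonempty regular subset of $L_q$. The finitely many sets of this form
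cover $L_q$: given a run, descend from the root through states equivalent to $q$
for as long as possible.

To see that $Z$ is directed, take two members $C[f(t_1,\dots,t_n)]$ and
$C'[f(t'_1,\dots,t'_n)]$. Choose $t''_i\in Z_i$ above $t_i$ and $t'_i$, and a
context $G$ that takes $q$ to $p$. Then $C[G[C'[f(t''_1,\dots,t''_n)]]]$ lies in
$Z$ and is above both.
\end{proof}

\subsection{Quantifier elimination}

\begin{proof}[Proof of Theorem~\ref{thm-pol}]
A membership $t(x_1,\dots,x_n)\in L$ is effectively equivalent to a Boolean
combination of memberships of the $x_i$. Indeed, its truth depends only on the
states that a deterministic automaton for $L$ assigns to the $x_i$. With
concatenation, it depends only on their images in the transition monoid. (This
is the usual backward propagation of regular constraints, see
e.g.~\cite{CHLRW}.)

We prove by induction that a polarised formula $\varphi$ is equivalent to a
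\emph{positive} Boolean combination of memberships of variables and of the free
comparisons of $\varphi$, each taken with the sign it has in $\varphi$. Atoms
and Boolean connectives are immediate.

Let $\varphi=\exists z\,\psi$, and apply the induction hypothesis to $\psi$. The
signed free comparisons of $\psi$ that contain $z$ form the profile of
$\exists z$. The others are free in $\varphi$. Pass to disjunctive normal form,
distribute the quantifier, and move outside it all literals without $z$. We are
left with formulae
\begin{equation}\label{eq-core}
\exists z\in L\;(\lambda_1\land\dots\land\lambda_m)
\end{equation}
where the $\lambda_i$ belong to the profile. It suffices to express
\eqref{eq-core} by memberships alone. If $m=0$, this is an emptiness test.
Otherwise there are three cases.

\emph{All $\lambda_i$ come from one term $t$.} By Lemma~\ref{lem-simple},
\eqref{eq-core} is equivalent to a membership $t\in L'$.

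\emph{All $\lambda_i$ are lower bounds.} By Lemma~\ref{lem-directed} we may
assume that $L$ is directed. Then
\[
\exists z\in L\;\bigwedge_i\lambda_i\quad\iff\quad
\bigwedge_i\;\exists z\in L\;\lambda_i ,
\]
because separate witnesses for the $\lambda_i$ have a common upper bound in $L$,
which satisfies them all. Each conjunct on the right falls under the first case.

\emph{All $\lambda_i$ are upper bounds.} By Lemma~\ref{lem-pump}, any witness
lies above a member of $L$ of size at most $K$, which is then a witness too. So
\eqref{eq-core} is equivalent to
\[
\bigvee_{c\in L,\ |c|\le K}\;\bigwedge_i\lambda_i[c/z].
\]
Each $\lambda_i[c/z]$ has a ground side, so it is a membership.
\end{proof}

\subsection{Hardness}

The class $\Tower$ consists of the problems solvable in time bounded by a tower
of exponentials of elementary height. Hardness is taken under elementary
reductions~\cite{Schmitz}.

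\begin{theorem}[Complexity]\label{thm-tower}
The truth problem for polarised sentences is in $\Tower$. Over a fixed ranked
alphabet, it is $\Tower$-hard already for $\FO^2$ sentences whose only
memberships are comparisons with ground trees.
\end{theorem}

For the upper bound, Lemma~\ref{lem-directed} produces at most doubly
exponentially many parts, each of elementary size. With Remark~\ref{rem-elem},
eliminating one quantifier thus takes elementary time. So a sentence of size $n$
is decided within a tower of height $O(n)$.

For the lower bound we build very large yardsticks, in the manner of
Stockmeyer~\cite{Stockmeyer}. The alphabet has a constant $e$, two unary
\emph{letters} $a,b$, a binary symbol $c$, and three unary \emph{markers}
$m_1,m_2,m_3$. Here a set is \emph{definable} if it is defined by an $\FO^2$
formula of the kind stated in the theorem. If $X$ and $Y$ are definable, then so
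are their Boolean combinations and the sets
\[
\up X,\quad \down X,\quad \min X,\quad
\{x:X\subseteq\down x\},\quad \{x:\down x\cap X\subseteq Y\}.
\]
Each of these operations multiplies the size of formulae by at most a constant.

The \emph{depth} of a tree is the largest number of letters on a branch. For
$u\in\{a,b\}^*$, let $u(e)$ be the corresponding unary tree. A tree has depth at
least $i$ iff it is above some $u(e)$ with $|u|=i$. The \emph{blocks} of a tree
are its maximal subtrees with a letter at the root.

\medskip\noindent\textbf{Yardsticks.}
Let $P_0=\{e\}$ and $Q_i=\{a(p),b(p):p\in P_i\}$. Let $P_{i+1}$ be the set of
trees obtained from a binary tree of $c$'s by placing the members of $Q_i$ at
its leaves, each exactly once. All members of $P_i$ have the same size, and
likewise for $Q_i$, so these sets are antichains. The members of $Q_i$ have
depth $i+1$. Moreover $|Q_0|=2$ and $|Q_{i+1}|\ge2\,|Q_i|!\ge2^{|Q_i|}$.

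\begin{lemma}\label{lem-yard}
The sets $P_i$ and $Q_i$ are definable by formulae computable in time
$2^{O(i)}$.
\end{lemma}
\begin{proof}
Let $H_i$ be the set of marker-free trees of depth exactly $i+1$ with a letter
at the root. It is definable: given the other conditions, the root is a letter
iff neither $c(u(e),e)$ nor $c(e,u(e))$ embeds for any $u$ of length $i+1$.

We have $Q_i=\min(H_i\cap\up P_i)$. Indeed, $Q_i$ is an antichain contained in
$H_i\cap\up P_i$. Conversely, let $\ell(x')\in H_i$ be above $p\in P_i$. The
root of $p$ is not a letter, so $p\emb x'$, and $\ell(x')$ is above
$\ell(p)\in Q_i$.

Next, let $X_i$ be the set of marker-free trees $x$ of depth at most $i+1$ such
that
\[
Q_i\subseteq\down x\qquad\text{and}\qquad \down x\cap H_i\subseteq\down Q_i .
\]
We claim that $P_{i+1}=\min X_i$. A tree with a letter at the root embeds in $x$
iff it embeds in a block of $x$. Hence $P_{i+1}\subseteq X_i$. Conversely, let
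$x\in X_i$. Each $q\in Q_i$ embeds in a block $\beta$ of $x$. This block has
depth $i+1$, so it lies in $H_i$, and therefore $\beta\emb q'$ for some
$q'\in Q_i$. Since $Q_i$ is an antichain, $q=\beta=q'$. Thus every member of
$Q_i$ is a block of $x$. Keeping one occurrence of each gives a member of
$P_{i+1}$ below $x$. As $P_{i+1}$ is an antichain, the claim follows.
\end{proof}

\noindent\textbf{Words and valuations.}
Fix $k$, and put $P=P_{k+1}$ and $N=|Q_k|$. The root letters of the blocks of
$p\in P$, read from left to right, spell a word of length $N$. The words spelled
in this way are exactly the \emph{balanced} ones, with $N/2$ occurrences of each
letter.

For $J\subseteq\{1,2,3\}$, let $M_J$ be the set of trees obtained from a member
of $P$ by inserting, for each $j\in J$, one marker $m_j$ just above some block.
Markers above the same block are stacked in any order. Such a tree encodes a
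balanced word together with one position for each $j\in J$. The set $M_J$ is
definable, since $x\in M_J$ iff the following hold.
\begin{enumerate}
\item $x\in\up P$, and every marker-free tree below $x$ is in $\down P$.
\item $m_j(e)\emb x$ exactly for $j\in J$, and neither $m_j(m_j(e))$ nor
  $c(m_j(e),m_j(e))$ embeds in $x$, for any $j$.
\item None of $a(m_j(e))$, $b(m_j(e))$ and $m_j(c(u(e),e))$ embeds in $x$, for
  any $j$ and any $u$ of length $k+1$.
\end{enumerate}
As $P$ is an antichain, (1) says that erasing the markers leaves a member of
$P$. Then (2) counts the markers, and (3) places them just above blocks.

If $J'\subseteq J$, $x\in M_{J'}$ and $y\in M_J$, then
\begin{equation}\label{eq-erase}
x\emb y\iff x\text{ is obtained from $y$ by erasing the markers not in $J'$.}
\end{equation}
Indeed, if $x\emb y$ then $x$ embeds in the erased tree, which has the same size
as $x$.

Let $\varphi$ be a first-order formula about positions in a word over $\{a,b\}$.
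Assume that it uses only the variables $v_1,v_2,v_3$ and the atoms $v_i<v_j$ and
$a(v_j)$. Let $J$ index its free variables, and let $\sem\varphi\subseteq M_J$
be the set of trees that encode a model of $\varphi$. On $M_J$, the atom
$v_i<v_j$ holds iff $c(m_i(e),m_j(e))\emb x$. The atom $a(v_j)$ holds iff
$m_j(a(u(e)))\emb x$ for some $u$ of length $k$. By~\eqref{eq-erase},
\[
\sem{\neg\psi}=M_J\setminus\sem\psi,\qquad
\sem{\psi\land\psi'}=M_J\cap\up\sem\psi\cap\up\sem{\psi'},\qquad
\sem{\exists v_j\,\psi}=M_J\cap\down\sem\psi,
\]
where $J$ indexes the free variables of the formula on the left. So
$\sem\varphi$ is definable by a formula computable in time exponential in
$k+|\varphi|$.

\medskip\noindent\textbf{The reduction.}
Nonemptiness of star-free expressions over $\{a,b\}$ is
$\Tower$-complete~\cite{Stockmeyer,Schmitz}. An expression of size $n$ has an
automaton whose size is at most a tower of height $O(n)$. So we can choose
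$k=O(n)$ such that its language, if nonempty, contains a word shorter than
$N/2$. Every such word is a proper prefix of a balanced word of length $N$.

The standard translation of star-free expressions gives a formula with three
variables and of size $O(n)$, saying that $v_1\le v_2$ and that the factor at
positions $[v_1,v_2)$ matches the expression. Let $\varphi$ be its existential
closure. The language of the expression is nonempty iff
$\exists x\,(x\in\sem\varphi)$ is true. This $\FO^2$ sentence is computed in
exponential time, which proves Theorem~\ref{thm-tower}.

\section{Concluding remarks}

For subsequences and tree embeddings, decidability depends on how each
quantified variable is compared with the earlier ones. The logic is decidable
when no variable is placed between two different terms, and any one way of
placing a variable between two others gives back the full logic of subwords.
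With two variables, decidability extends to every regular embedding.

The maximality in Corollary~\ref{cor-frontier} concerns logics defined by
profiles. Decidable logics of other kinds are not covered by it, such as those
with modulo counting~\cite{KZ} or with context-free memberships~\cite{AMS}. It
would be interesting to know which of these features can be combined with
polarised quantifiers.

Two further questions remain. Our lower bound needs a binary symbol, so it does
not give the complexity of the polarised theory of words. Also, the elimination
procedure of Theorem~\ref{thm-pol} works for any regular embedding in which
regular languages have computable finite bases and computable decompositions
into directed regular languages. We do not know whether the latter exist for
every regular embedding that is a well-quasi-order.

\end{document}
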